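\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title[Topological classes with power-law singularities]{Topological classes of interval maps\\ with power-law singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that topological classes are smooth Banach manifolds of finite codimension for two kinds of interval maps. The first consists of all expanding maps with Lorenz-like singularities. The second consists of nonuniformly expanding maps with discontinuities and critical points of arbitrary real orders, possibly different on the two sides, whose singular orbits have subexponential recurrence. The main step is a log-Lipschitz estimate for infinitesimal deformations. It keeps the hypotheses alive along a pullback construction of the class. The proofs use real methods only.
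\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Every iterate of a singular point of an interval map imposes a combinatorial condition on the maps conjugate to it. In spite of this, one expects that

\medskip
\noindent{\it the topological class is a smooth manifold, and each singular orbit costs a single dimension.}
\medskip

For analytic maps this is well understood. See Lyubich \cite{lyu} for hybrid classes of quadratic-like maps, Avila, Lyubich and de Melo \cite{alm} for unimodal maps, Clark and van Strien \cite{cvs} for multimodal maps with hyperbolic periodic points, and Lin, Shen and Wang \cite{lsw} for generalized polynomial-like maps. These proofs need a holomorphic extension around the critical points.

A real approach was developed by Baladi and Smania \cite{bs1} for piecewise expanding unimodal maps. Grotta-Ragazzo and Smania \cite{gs} extended it to any number of branches. They showed that the class of a locally Lasota--Yorke stable, piecewise $C^k$ expanding map is a $C^{[k/2]}$ manifold. They proposed their method as a general one, and named three features that complex methods handle badly: discontinuities, non-analytic critical points and Lorenz-like singularities. Their theorem treats the first, with derivatives bounded away from zero and infinity.

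Less is known about the other two. For critical orders close to an even integer, Gorbovickis and Yampolsky \cite{gy} proved hyperbolicity of unimodal renormalization of bounded type, which gives local stable manifolds. Smania \cite{sm} recently proved monotonicity of entropy and density of hyperbolicity in the family $|x|^\ell+c$ for every $\ell>1$. That result concerns one curve in the space of maps.

Here we treat all three features. Suppose that $|Df(x)|$ behaves like $|x-c|^{\ell-1}$ on each side of each singular point $c$, with a real order $\ell>0$ that may depend on the point and on the side. Our main result, Theorem \ref{main}, says the following.

\medskip
\noindent{\it Near a piecewise $C^k$ map $f$ with $N$ branches, the topological class of $f$ is a $C^{k-1}$ manifold of codimension $2N$ in each of these cases.
\begin{itemize}
\item[A.] All orders are at most one and $f$ is expanding.
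\item[B.] All orders are at least one, the laps of $f^n$ shrink exponentially, and the singular orbits have subexponential recurrence.
\end{itemize}}
\medskip

Case A contains the maps of \cite{gs} and the expanding Lorenz maps with power-law singularities, with no condition on the singular orbits. Case B contains the Collet--Eckmann S-unimodal maps of any real order with subexponential recurrence. It also allows several critical points, asymmetric ones, and critical discontinuities as in contracting Lorenz maps. We know of no earlier manifold theorem for a recurrent critical point of arbitrary real order.

The difficulty in case B is that the hypotheses are not open. We must show that they hold along a class that has not yet been constructed. For smooth multimodal maps, topological invariance of similar conditions was proved by Li \cite{li}. We need uniform constants, and we allow discontinuities. We obtain them from Theorem \ref{LL}, which extends the log-Lipschitz estimate of \cite{gs} to maps with critical points. For Collet--Eckmann maps with a quadratic critical point and a recurrence condition, continuous infinitesimal deformations were constructed by Baladi and Smania \cite{bs2}.

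Our theorem falls short of the full expectation above. It says nothing about infinitely renormalizable maps of non-integer order, about faster recurrence in case B, or about maps that have both zero and infinite derivatives.

\part{The method in outline}

\section{Pulling back instead of integrating}

If $g_s\circ h_s=h_s\circ f$, then $\alpha=\partial_sh_s\circ h_s^{-1}$ and $w=\partial_sg_s$ satisfy the twisted cohomological equation
$$w=\alpha\circ g-Dg\cdot\alpha .$$
In \cite{bs1,gs} deformations are obtained by integrating a field of directions $w$ for which this equation has a continuous solution. In case B there is no such field on a neighborhood of $f$, because nearby maps may have attracting cycles.

We use Thurston's pullback instead (see \cite{mt,lsvs}). We fix a perturbation $v$ that does not move the singular values. We then pull back the identity again and again, correcting the singular values at each step so that the next pullback exists. The derivatives in $v$ of the resulting homeomorphisms solve a non-autonomous twisted cohomological equation.

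The key observation of \cite{gs} is that the derivative of $\alpha$ is a Birkhoff sum of $(Dw+D^2g\cdot\alpha)/Dg$. For us this observable is unbounded, and its singular part depends on the unknown $\alpha$. We group its terms into the bound periods of Benedicks and Carleson \cite{bc}. The sum over a bound period turns out to be $1/\ell$ times a sum along the critical orbit, up to a small error. This contraction gives a log-Lipschitz bound. Integrating the bound shows that the pullbacks are uniformly bi-H\"older, so they preserve the hypotheses.

\part{Maps with power-law singularities}

\section{The class of maps}

Let $I=[0,1]$ and let $\Sigma\subset I$ be a finite set containing $0$ and $1$. The closures of the $N$ components of $I\setminus\Sigma$ are the \emph{branches}. Their disjoint union is $\hat I$, and $\hat\Sigma\subset\hat I$ is the set of their $2N$ endpoints. Fix an \emph{order} $\ell_c>0$ for each $c\in\hat\Sigma$, and call $c$ \emph{critical} if $\ell_c>1$. On a branch $[a,b]$ put
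$$d(x)=\min\{x-a,\,b-x\},\qquad \omega(x)=(x-a)^{\ell_a-1}(b-x)^{\ell_b-1}.$$

Fix an integer $k\ge2$ and $\eta\in(0,1)$. Let $\B^k$ be the Banach space of continuous functions $v\colon\hat I\to\mathbb R$ that are $C^k$ inside the branches and satisfy
$$\|v\|=\sup|v|+\sup|v^\flat|+\sum_{j=1}^{k-1}\sup d^{\,j-\eta}|D^jv^\flat|<\infty,\qquad\text{where } v^\flat=Dv/\omega .$$
If $\eta\le\min\ell_c$, this allows the usual local form $\psi_2(\pm|\psi_1(x)|^{\ell_c})$, with smooth diffeomorphisms $\psi_1,\psi_2$.

Throughout, $f\in\B^k$ satisfies $f(\hat I)\subset I$ and $\inf|f^\flat|>0$. Its \emph{topological class} $\T(f)$ is the set of $g\in\B^k$ such that $g\circ h=h\circ f$ on $\hat I$, for some increasing homeomorphism $h$ of $I$ fixing every point of $\Sigma$.

For $c\in\hat\Sigma$ let $c_j\in\hat I$ be the limit of $f^j(x)$ as $x$ tends to $c$ within its branch. Let $n_c\le\infty$ be the first $j\ge1$ with $c_j\in\hat\Sigma$. We say that $f^n$ is \emph{unbroken} on an interval $X$ if each of $X,f(X),\dots,f^{n-1}(X)$ lies in a branch. Let $P_n$ be the finite set of points that reach $\Sigma$ in at most $n$ steps.

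The map $f$ has \emph{type A} if all $\ell_c\le1$ and $\inf|Df|>1$. It has \emph{type B} if all $\ell_c\ge1$ and the following two conditions hold.

\medskip
\noindent{\bf (S) Shrinking.} There are $C,\lambda>0$ such that $|X|\le Ce^{-\lambda n}$ whenever $f^n$ is unbroken on $X$.

\smallskip
\noindent{\bf (R) Recurrence.} For every $c\in\hat\Sigma$, no $c_j$ with $j\ge1$ is critical, and
$$\lim_{j\to\infty}\frac1j\log\operatorname{dist}(c_j,\Sigma\setminus\{c_j\})=0 .$$

As in \cite{ts,bs1,gs}, define
$$J(f,c,w)=\sum_{0\le j<n_c}\frac{w(c_j)}{Df^j(c_1)} .$$
The series converges by Lemma \ref{expansion} below. Write $L(r)=1+\log(1/r)$ and $L(X)=L(|X|)$. The function $rL(r)$ is increasing and concave on $(0,1]$. A function is \emph{log-Lipschitz} if it has a multiple of $rL(r)$ as a modulus of continuity.

\begin{theorem}[Topological classes are Banach manifolds]\label{main}
Let $f$ have type A or type B. In a neighborhood of $f$, the class $\T(f)$ is a $C^{k-1}$ submanifold of $\B^k$ of codimension $2N$, and its elements have the same type as $f$. For $w\in\B^k$ the following statements are equivalent.
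\begin{itemize}
\item[(i)] $w$ is tangent to $\T(f)$ at $f$.
\item[(ii)] $J(f,c,w)=0$ for every $c\in\hat\Sigma$.
\item[(iii)] There is a continuous $\alpha\colon I\to\mathbb R$, vanishing on $\Sigma$, such that $w=\alpha\circ f-Df\cdot\alpha$ on $I\setminus\Sigma$ and $w(c)=\alpha(c_1)$ for $c\in\hat\Sigma$.
\end{itemize}
In type A, $\alpha$ is H\"older with every exponent less than one. In type B, $\alpha$ is log-Lipschitz, and the conjugacy $h$ from $f$ to a nearby $g\in\T(f)$ satisfies, for every interval $X$,
\begin{equation}\label{holder}
e^{-C\|g-f\|}\le \frac{L(h(X))}{L(X)}\le e^{C\|g-f\|}.
\end{equation}
\end{theorem}

Fix a small ball $\V\subset\B^k$ around $f$. From now on $C$ denotes constants, which may change from line to line. For $g\in\V$, $w\in\B^k$ and $1\le b\le k$,
\begin{equation}\label{basic}
\frac{\omega}{C}\le|Dg|\le C\omega,\qquad
\Big|\frac{D^2g}{Dg}-\frac{D\omega}{\omega}\Big|\le Cd^{\,\eta-1},\qquad
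\Big|\frac{D^bw}{Dg}\Big|\le C\|w\|\,d^{\,1-b}.
\end{equation}
In particular $|D^2g/Dg|\le C/d$. In type A we may assume $|Dg|\ge e^{\lambda}>1$ on $\V$. In type B we have $|Dg|\le B$ for some $B\ge2$.

\section{Ladders}

A \emph{ladder} consists of maps $g_i\in\V$ and increasing homeomorphisms $h_i$ of $I$ fixing $\Sigma$ pointwise, such that
$$g_i\circ h_{i+1}=h_i\circ f\quad\text{on }\hat I .$$
The \emph{levels} $i$ run over all integers, or over those up to a top level. The \emph{trivial ladder} is $g_i=f$, $h_i=\id$.

Starting at level $i$, we write $G^j=g_{i-j}\circ\dots\circ g_{i-1}$, so that $G^j\circ h_i=h_{i-j}\circ f^j$. Each application of $G$ lowers the level by one, and we omit levels that are determined in this way. The word ``unbroken'' applies to $G^n$ as it does to $f^n$. The \emph{orbit of $c\in\hat\Sigma$ from level $i$} is
$$z_j=h_{i+1-j}(c_j),\quad j\ge1,\qquad\text{and we put}\quad d_j=\operatorname{dist}(z_j,\Sigma\setminus\{z_j\}).$$

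Call $h$ \emph{$K$-H\"older} if $K^{-1}\le L(h(X))/L(X)\le K$ for all intervals $X$. Suppose $f$ has type B. If $X$ lies in a branch, $g\in\V$ and $g(X)\subset I$, then $L(g(X))$ and $L(X)$ are uniformly comparable. Any interval is a union of at most $N$ intervals lying in branches. Hence there is $K\ge2$, fixed from now on, such that in any ladder
\begin{equation}\label{onestep}
h_i\text{ is $2$-H\"older}\quad\Longrightarrow\quad h_{i+1}\text{ is $K$-H\"older}.
\end{equation}

In type B a ladder is \emph{controlled} if all $h_i$ are $K$-H\"older. In type A every ladder is called controlled. \emph{All constants below are uniform over controlled ladders and over levels.} In type B, after decreasing $\lambda$, conditions (S) and (R) give
\begin{equation}\label{SR}
|X|\le Ce^{-\lambda n}\ \text{ if $G^n$ is unbroken on $X$},\qquad
d_j\ge C_\epsilon^{-1}e^{-\epsilon j}\ \text{ for every }\epsilon>0 .
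\end{equation}

A \emph{path} is a sequence of intervals $X_0,X_1,\dots$ such that $X_0$ lies in a branch and $X_{j+1}$ is the closure of a component of $G(X_j)\setminus\Sigma$.

\begin{lemma}[Small intervals]\label{small}
Let $f$ have type B. Given $Q$, the following holds for all small enough $\delta>0$. Along a path of intervals shorter than $\delta$ in a controlled ladder:
\begin{itemize}
\item[(a)] $G(X_j)\setminus\Sigma$ has at most two components, and the times at which it has two are at least $Q$ apart;
\item[(b)] the times at which $X_j$ is within $\sqrt\delta$ of a critical endpoint of its branch are at least $Q$ apart.
\end{itemize}
In particular, at most $2^{1+n/Q}$ such paths $X_0,\dots,X_n$ start at a given $X_0$.
\end{lemma}

\begin{proof}
The numbers $d_1,\dots,d_Q$ are uniformly bounded below. After a split, $X_{j+1}$ has an endpoint $c\in\hat\Sigma$. Its next $Q$ images have endpoints $z_1,\dots,z_Q$ on the orbit of $c$. They are shorter than $B\delta<\min_{l\le Q} d_l$, so they do not split. This proves (a).

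For (b), consider the convex hull of $X_j$ and the critical endpoint $c$. Its next $Q$ images lie in branches and are within $2B^Q\sqrt\delta$ of $z_1,\dots,z_Q$. These points are not critical, so they are at distance at least $\min_{l\le Q} d_l$ from the critical endpoints of their branches.
\end{proof}

\begin{lemma}[Expansion]\label{expansion}
In a controlled ladder, for every $\epsilon>0$ and $1\le j\le j+n\le n_c$,
\begin{equation}\label{exp}
|DG^n(z_j)|\ge C_\epsilon^{-1}e^{\lambda n/2-\epsilon j}.
\end{equation}
In type B there is also $\beta\in(0,1]$ such that, whenever $G^n$ is unbroken on $X$,
\begin{equation}\label{back}
|X|\le Ce^{-\lambda n}|G^n(X)|^\beta .
\end{equation}
\end{lemma}

\begin{proof}
In type A there is nothing to prove. In type B choose $Q$ with $2^{1/Q}\le e^{\lambda/2}$, and $\delta$ as in Lemma \ref{small}. Let $Y=G^n(X)$. If $|Y|\ge\delta$, then \eqref{back} follows from \eqref{SR}. Otherwise let $s$ be the largest integer with $B^s|Y|<\delta$. By Lemma \ref{small}, $X$ is a union of at most $2^{2+s/Q}$ intervals on which $G^{n+s}$ is unbroken. So $|X|\le Ce^{-\lambda n}e^{-\lambda s/2}$, which is \eqref{back}.

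For \eqref{exp} let $n\ge1$ and $r=\frac1{2n}\min_{j\le l<j+n}d_l$. Let $X$ be the longest interval with left endpoint $z_j$ such that $|G^l(X)|\le r$ for $0\le l\le n$. Then $G^n$ is unbroken on $X$. It has uniformly bounded distortion there, because $|D^2g/Dg|\le C/d$. For some $l$ we have $|G^l(X)|=r$. By \eqref{back},
$$|X|\le Ce^{-\lambda l},\qquad r\le Ce^{-\lambda(n-l)}|G^n(X)|^\beta .$$
Hence $|DG^n(z_j)|\ge C^{-1}r^{1/\beta}e^{\lambda n}$. Now bound $r$ from below using \eqref{SR}.
\end{proof}

\begin{lemma}[Comparison]\label{compare}
There is $\theta>0$ with the following property. Let $(g_i,h_i)$ be a controlled ladder, $(\tilde g_i,\tilde h_i)$ any ladder, and $0<\Delta<1/2$. If $\sup|g_i-\tilde g_i|\le\Delta$ for $m-\lceil\log(1/\Delta)\rceil\le i<m$, then
$$\sup|h_m-\tilde h_m|\le C\Delta^\theta .$$
\end{lemma}

\begin{proof}
Fix $x$, choose a branch containing $f^j(x)$ at each step, and put $x_j=h_{m-j}(f^jx)$ and $\tilde x_j=\tilde h_{m-j}(f^jx)$. Both points lie in the chosen branch. For the relevant $j$ we have $|G(\tilde x_j)-\tilde x_{j+1}|\le\Delta$. In type A this gives $|x_j-\tilde x_j|\le e^{-\lambda}(|x_{j+1}-\tilde x_{j+1}|+\Delta)$, and the lemma follows.

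In type B let $W_0$ be the interval between $x_0$ and $\tilde x_0$. Let $W_j\subset W_0$ be the largest interval with endpoint $x_0$ whose first $j$ images lie in the chosen branches. The endpoints of $G^j(W_j)$ are $x_j$ and a point $y_j$. Here $y_0=\tilde x_0$, and $y_{j+1}$ is the point of the next branch closest to $G(y_j)$. That branch contains $\tilde x_{j+1}$, so by induction
$$|y_{j+1}-\tilde x_{j+1}|\le(2B)^{j+1}\Delta,\qquad |G(y_j)-y_{j+1}|\le(2B)^{j+1}\Delta .$$
By \eqref{back}, $|W_j\setminus W_{j+1}|\le C((2B)^{j+1}\Delta)^\beta$. With $n=\lfloor\log(1/\Delta)/(2\log 2B)\rfloor$ we get $|W_0|\le Cn\Delta^{\beta/2}+Ce^{-\lambda n}$.
\end{proof}

\section{Regularity of infinitesimal deformations}

Consider a controlled ladder with top level $m$. Let $\alpha_i\colon I\to\mathbb R$ vanish on $\Sigma$, let $w_i\in\B^k$, and suppose that
\begin{equation}\label{tce}
\alpha_i\circ g_i=Dg_i\cdot\alpha_{i+1}+w_i\quad\text{on }\hat I .
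\end{equation}
On $\hat\Sigma$ the product is read as zero. For $X=[x,y]$ let
$$S_i(X)=\frac{\alpha_i(y)-\alpha_i(x)}{y-x}.$$
The next identity is a form, for intervals, of the Liv\v sic equation used in \cite{gs}.

\begin{lemma}\label{slope}
Let $X$ lie in a branch, and let $\bar\alpha$ be the affine function that agrees with $\alpha_{i+1}$ on $\partial X$. Let $\pi_X$ be the probability on $X$ with density proportional to $|Dg_i|$. Then
\begin{equation}\label{livsic}
S_i(g_i(X))=S_{i+1}(X)+\int\phi\,d\pi_X,\qquad \phi=\frac{Dw_i+D^2g_i\cdot\bar\alpha}{Dg_i}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tce}, $\alpha_i\circ g_i$ has the same increment over $X$ as $Dg_i\cdot\bar\alpha+w_i$. The latter function is absolutely continuous. Indeed $\bar\alpha$ vanishes at any endpoint $c\in\hat\Sigma$ of $X$, so the product is $O(|z-c|^{\ell_c})$ there, with derivative $O(|z-c|^{\ell_c-1})$. The derivative of the function is $Dg_i\cdot(S_{i+1}(X)+\phi)$. Integrate over $X$ and divide by $\int_XDg_i$.
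\end{proof}

We will repeatedly use that a bound on $|\alpha_{i+1}|$ by a concave function on the branch also bounds $|\bar\alpha|$.

\subsection{Critical points}

\begin{theorem}[Log-Lipschitz estimate]\label{LL}
Let $f$ have type B. There is $M_0$, independent of the controlled ladder and of $m$, with the following property. If \eqref{tce} holds, $\|w_i\|\le1$, and $\alpha_i=0$ for $i\le0$, then
$$|S_i(X)|\le M_0L(X)\quad\text{for all }i\le m\text{ and all intervals }X\subset I .$$
\end{theorem}

\begin{proof}
Let $M=\sup_{i,X}|S_i(X)|/L(X)$. Since all orders are at least one,
\begin{equation}\label{mean}
\sup_X\omega\le \frac{C}{|X|}\int_X\omega
\end{equation}
for $X$ in a branch. So the density of $\pi_X$ is at most $C/|X|$.

We first check that $M<\infty$. Suppose $\alpha_i$ is log-Lipschitz. Subtracting from \eqref{tce} its value at the nearest endpoint shows that $|\alpha_{i+1}|$ is at most a multiple of $dL(d)$. Then $|\phi|$ is at most a multiple of $L(d)$, and \eqref{livsic} shows that $\alpha_{i+1}$ is log-Lipschitz. Only finitely many $\alpha_i$ are nonzero, so $M<\infty$.

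We write $o(M)$ for a quantity whose absolute value is at most $\epsilon M+C_\epsilon$ for every $\epsilon>0$, with uniform $C_\epsilon$. It suffices to prove $M=o(M)$.

\medskip
\noindent{\it Step 1. The regular part.}
The orbit of a point of $h_i(P_n)$ stays at a distance from $\Sigma$ that is bounded below in terms of $n$, until it lands on $\Sigma$. Iterating \eqref{tce} gives $|\alpha_i|\le C_n$ on $h_i(P_n)$. This set is $Ce^{-\lambda n}$-dense by \eqref{SR}. Therefore
\begin{equation}\label{sup}
\sup|\alpha_i|=o(M).
\end{equation}
Together with $|\alpha_i|\le M\,dL(d)$, this gives $|\alpha_i|\le o(M)\,d^{1-\eta}$. By concavity and \eqref{basic},
\begin{equation}\label{split}
\phi=\bar\alpha\,\frac{D\omega}{\omega}+o(M).
\end{equation}
The poles of $D\omega/\omega$ are the critical endpoints. Put $\sigma(z)=\alpha(z)D\omega(z)/\omega(z)$. For the orbit $z_j$ of a critical $c$ from some level, put
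$$\Phi_c(n)=\sum_{j=1}^n\sigma(z_j).$$

\medskip
\noindent{\it Step 2. One bound period.}
Fix a small $\epsilon\in(0,1/4)$ and write $E=\epsilon M+C_\epsilon$, enlarging $C_\epsilon$ when needed. In Steps 2 and 3, the constants $C$, $A$ and those in $O(\cdot)$ do not depend on $\epsilon$. The number $r_0>0$ will be small, depending on $\epsilon$.

Let $c$ be critical of order $\ell$. Let $z$ be a point of its branch, at some level, with $0<r=|z-c|\le r_0$. Let $X_0$ be the interval between $c$ and $z$, and let $X_j=G^j(X_0)$. One endpoint of $X_j$ is the point $z_j$ of the orbit of $c$.

As long as $G^j$ is unbroken on $X_0$, \eqref{SR} gives $j\le AL(r)$. For such $j$ it also gives $d_j\ge r^{\epsilon^2}\ge2r^\epsilon$, if $r_0$ is small. So $X_j$ lies in a branch as long as $|X_j|<r^\epsilon$. Hence there is a least $p$ with $|X_{p+1}|\ge r^\epsilon$. Since $|X_{p+1}|\le B^{p+1}r$, we may take $A$ so that
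$$L(r)/A\le p\le AL(r).$$

Let $1\le j\le p$. On $X_j$, both $\alpha$ and $\bar\alpha$ differ from $\alpha(z_j)$ by at most $Mr^\epsilon L(r^\epsilon)$. There $D\omega/\omega$ and its derivative are $O(r^{-2\epsilon^2})$, and $|\alpha|\le M$. So, for small $r_0$,
\begin{equation}\label{bound}
|\sigma-\sigma(z_j)|\le\epsilon M\quad\text{and}\quad
\Big|\bar\alpha\,\frac{D\omega}{\omega}-\sigma(z_j)\Big|\le\epsilon M\qquad\text{on }X_j .
\end{equation}

Put $u=\alpha(z)/(z-c)=S(X_0)$. On $X_0$ we have $\bar\alpha(y)=u\,(y-c)$, so $\bar\alpha\,D\omega/\omega=(\ell-1)u+O(E)$. Summing \eqref{livsic} over $X_0,\dots,X_p$ gives
$$S(X_{p+1})=\ell u+\Phi_c(p)+O(Ep).$$
Also $|S(X_{p+1})|\le ML(r^\epsilon)=O(\epsilon Mp)$. Therefore
\begin{equation}\label{u}
\ell u=-\Phi_c(p)+O(Ep).
\end{equation}
Now sum $\sigma$ along the orbit of $z$. By \eqref{bound} and \eqref{u},
\begin{equation}\label{block}
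\sum_{j=0}^p\sigma(G^jz)=(\ell-1)u+\Phi_c(p)+O(Ep)=\frac1\ell\,\Phi_c(p)+O(Ep).
\end{equation}

\medskip
\noindent{\it Step 3. Sums along critical orbits.}
Let $F$ be the supremum of $|\Phi_c(n)|/n$ over critical $c$, levels and $n\ge1$. It is finite, because $\alpha$ vanishes at levels $i\le0$. Let $\ell_0>1$ be the least order of a critical point.

Go through the terms of $\Phi_c(n)$ in order. If $z_j$ is farther than $r_0$ from the critical endpoints of its branch, then $|\sigma(z_j)|\le E$ by \eqref{sup}. Otherwise apply Step 2 with $z=z_j$, and treat the $p+1$ terms starting at $j$ as one block. By \eqref{block}, a complete block contributes at most $(F/\ell_0+CE)p$.

The last block may be cut off at $n$. If it starts at $j\le n$, then by \eqref{bound} it contributes at most $CML(r)+(F+E)p$. Here $d_j\le r\le r_0$. For small $r_0$, \eqref{SR} then forces $L(r)\le\epsilon j\le\epsilon n$, and so $p\le A\epsilon n$. Adding up,
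$$F\le\Big(\frac1{\ell_0}+A\epsilon\Big)F+CE .$$
For small $\epsilon$ we get $F\le CE$, and then $|u|\le CE\,L(r)$ by \eqref{u}. For $r\ge r_0$ we use \eqref{sup}. Since $\epsilon$ is arbitrary, on the whole branch of a critical point $c$ we have
$$|\alpha(z)|\le o(M)\,|z-c|\,L(|z-c|).$$

By concavity the same bound holds for $\bar\alpha$. So \eqref{split} gives $|\phi|\le o(M)(1+\log(1/\omega))$. Put $\omega(X)=\sup_X\omega\le1$. By \eqref{mean}, the density of $\pi_X$ is at most $C\omega/(\omega(X)|X|)$. Hence $\int\log(\omega(X)/\omega)\,d\pi_X\le C$, and
\begin{equation}\label{cost}
\int|\phi|\,d\pi_X\le o(M)\Big(1+\log\frac1{\omega(X)}\Big).
\end{equation}
If there is no critical point, \eqref{cost} follows directly from \eqref{split}.

\medskip
\noindent{\it Step 4. Arbitrary intervals.}
It is enough to bound $S(X)$ for $X$ in a branch. We will fix $\delta>0$ independently of $M$. If $|X|\ge\delta$, then $S(X)=o(M)$ by \eqref{sup}.

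If $|X|<\delta$, choose a random path starting at $X_0=X$, taking $X_{j+1}$ with probability $|X_{j+1}|/|G(X_j)|$. Then $S(G(X_j))$ is the conditional expectation of $S(X_{j+1})$. Let $\tau$ be the first time at which $|X_\tau|\ge\delta$. We claim that
\begin{equation}\label{tail}
\mathbb P(\tau>n)\le\frac{Ce^{-\lambda n/2}}{|X|},\qquad\text{and hence}\qquad\mathbb E\,\tau\le CL(X).
\end{equation}

Consider a path $X_0,\dots,X_n$ of intervals shorter than $\delta$, and let $W_j\subset X_j$ be the pullback of $X_n$. Let $D_j$ be the ratio between the supremum and the mean of $|DG|$ on $X_j$. Then $|W_{j+1}|/|G(X_j)|\le D_j|W_j|/|X_j|$. Multiplying these inequalities, the probability of the path is at most
$$D_0\cdots D_{n-1}\frac{|W_0|}{|X|}\le D_0\cdots D_{n-1}\frac{Ce^{-\lambda n}}{|X|}.$$
By \eqref{mean}, $D_j\le D$ for a constant $D$. The functions $g^\flat$ are uniformly $\eta$-H\"older on the branches. So for small $\delta$ we have $D_j\le e^{\lambda/4}$, unless $X_j$ is within $\sqrt\delta$ of a critical endpoint. Choose $Q$ with $(2D)^{1/Q}\le e^{\lambda/4}$, and then $\delta$ as in Lemma \ref{small}. That lemma bounds both the number of exceptional times and the number of paths, and \eqref{tail} follows.

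Next, $|X_{j+1}|\le C\omega(X_j)|X_j|$ and $|X_\tau|>|X_0|$. Therefore
$$\sum_{j<\tau}\log\frac1{\omega(X_j)}\le C\tau .$$
Sum \eqref{livsic} up to time $\tau$ and take expectations. All terms vanish from level $0$ down, so the sums are finite. By \eqref{cost} and \eqref{tail},
$$|S(X)|\le\mathbb E\,|S(X_\tau)|+o(M)\,\mathbb E\,\tau\le o(M)L(X).$$
Thus $M=o(M)$.
\end{proof}

\subsection{Lorenz-like singularities}

In type A the singular orbits may come arbitrarily close to $\Sigma$. To control higher derivatives we need an estimate with a source term.

\begin{proposition}[H\"older estimate]\label{Hol}
Let $f$ have type A and let $0<\gamma\le\eta/2$. There are $\kappa,C>0$ with the following property. Consider a ladder with $\sup|h_i-\id|\le\kappa$ for all $i$. Let $\alpha_i$ and $R_i$ vanish on $\Sigma$, with $\alpha_i=0$ for $i\le0$, and suppose that
$$\alpha_i\circ g_i=Dg_i\cdot(\alpha_{i+1}+R_i)+w_i\quad\text{on }\hat I .$$
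If $\|w_i\|\le1$ and the $R_i$ are $(1-\gamma)$-H\"older with constant $1$, then the $\alpha_i$ are $(1-\gamma)$-H\"older with constant $C$.
\end{proposition}

\begin{proof}
Expansion gives $\sup|\alpha_i|\le C$. Let $H$ be a $(1-\gamma)$-H\"older constant for $\alpha_i$. Let $c$ be an endpoint of the branch of $z$, and put $r=|z-c|$. Subtracting the equation at $c$ from the equation at $z$, we find
$$|(\alpha_{i+1}+R_i)(z)|\le C(H+1)\,r^{\ell_c(1-\gamma)}\,r^{1-\ell_c}=C(H+1)\,r^{1-\ell_c\gamma}.$$
Apply Lemma \ref{slope} with $\alpha_{i+1}+R_i$ in place of $\alpha_{i+1}$. By concavity and \eqref{basic},
$$|\phi(z)|\le C(H+1)\Big(1+\sum_{c}|z-c|^{-\ell_c\gamma}\Big),$$
where the sum is over the endpoints of the branch with $\ell_c<1$. We have $\pi_X\{|z-c|<s\}\le C(s/|X|)^{\ell_c}$. Choose $\ell_*\in(0,1)$ bounding all the orders that are less than one. Then
\begin{equation}\label{stepA}
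|S_{i+1}(X)|\le|S_i(g_i(X))|+C(H+1)|X|^{-\ell_*\gamma}+|X|^{-\gamma}.
\end{equation}
By induction, every $\alpha_i$ is $(1-\gamma)$-H\"older. Now let $H$ be the largest of their constants up to a given level.

Choose $n$ with $e^{-\lambda n\gamma}\le1/8$. If $G^n$ is unbroken on $X$, then $n$ applications of \eqref{stepA} give
$$|X|^\gamma|S(X)|\le\frac H8+nC(H+1)|X|^{(1-\ell_*)\gamma}+n .$$
Let $\kappa$ be a third of the smallest gap in $P_n$, so that the points of $h_i(P_n)$ are at least $\kappa$ apart. Choose $\delta\le\kappa$ with $nC\delta^{(1-\ell_*)\gamma}\le1/8$. An interval shorter than $\delta$ is a union of at most two intervals on which $G^n$ is unbroken. On longer intervals we use the bound on $\sup|\alpha_i|$. We obtain $H\le H/2+C$.
\end{proof}

\section{Deformations}

\subsection{Transversal directions}

By \eqref{exp} there are numbers $\Gamma_j=C^{-1}e^{\lambda j/2}$ such that $|DG^j(z_1)|\ge\Gamma_j$ for $j<n_c$, in every controlled ladder. We take $C\ge1$. Choose $N_0$ with
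\begin{equation}\label{quarter}
\sum_{j>N_0}\Gamma_j^{-1}\le\frac14 .
\end{equation}
Choose $C^\infty$ functions $\varphi_c\colon\hat I\to[0,1]$, for $c\in\hat\Sigma$, with small disjoint supports and with $\varphi_c=1$ near $c$. We require that they vanish near each of the finitely many points
$$c'_j,\qquad c'\in\hat\Sigma,\quad 1\le j\le N_0,\quad j<n_{c'} .$$
For $t\in\mathbb R^{\hat\Sigma}$ write $t\varphi=\sum t_c\varphi_c$ and $|t|=\max|t_c|$, so that $\sup|t\varphi|\le|t|$. Let $\B_0$ be the subspace of $\B^k$ of functions vanishing on $\hat\Sigma$. Then $(v,t)\mapsto f+v+t\varphi$ is an affine isomorphism from $\B_0\times\mathbb R^{\hat\Sigma}$ onto $\B^k$.

Let $\rho>0$ be so small that $f+v+t\varphi\in\V$ for $\|v\|,|t|\le\rho$. A ladder is \emph{over $v$}, where $v\in\B_0$ and $\|v\|\le\rho$, if $\sup|g_i-f|\le2\rho$ for all $i$ and
$$g_i=f+v+t_i\varphi\quad\text{with }|t_i|\le\rho,\qquad\text{for }i\ge0 .$$
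The ladder relation at $c\in\hat\Sigma$ then says that $t_i(c)=h_i(c_1)-c_1$.

Comparing with the trivial ladder by Lemma \ref{compare}, any ladder over $v$ satisfies
\begin{equation}\label{nearid}
\sup|h_i-\id|\le C\rho^\theta .
\end{equation}
So, for small $\rho$, along every singular orbit of such a ladder,
\begin{equation}\label{vanish}
\varphi_{c'}(z_j)=0\qquad\text{for all }c'\in\hat\Sigma,\ \ 1\le j\le N_0,\ \ j<n_c .
\end{equation}
We will decrease $\rho$ finitely many more times.

\begin{proposition}[Ladders forget their origin]\label{forget}
There is a sequence $\epsilon_m\to0$ with the following property. If two infinite ladders are over the same $v$, and one of them is controlled, then
$$|t_m-\tilde t_m|+\sup|h_m-\tilde h_m|\le\epsilon_m .$$
\end{proposition}

\begin{proof}
Let $(g_i,h_i)$ be the controlled ladder. Suppose $|t_i-\tilde t_i|\le\Delta\le2\rho$ for all $i\ge m_0\ge0$. We show that $|t_m-\tilde t_m|\le\frac34\Delta$ for all $m\ge m_0+C\log(1/\Delta)$. Starting from $\Delta=2\rho$ and iterating, this and Lemma \ref{compare} prove the proposition.

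Let $z_j$ and $\tilde z_j$ be the orbits of $c$ from level $m$, and put $e_j=z_j-\tilde z_j$. Thus $e_1=t_m(c)-\tilde t_m(c)$. Let $D_j$ be the mean of $Dg_{m-j}$ between $z_j$ and $\tilde z_j$. Then
$$e_{j+1}=D_je_j+\big((t_{m-j}-\tilde t_{m-j})\varphi\big)(\tilde z_j).$$
Let $n'$ be the least integer with $\Gamma_{n'}\ge8/\Delta$, so that $n'\le C\log(1/\Delta)$. Put $n=\min\{n',n_c-1\}$. We claim that $|D_1\cdots D_j|\ge\Gamma_j/2$ for $j\le n$.

In type A this is clear. In type B, Lemma \ref{compare} gives $|e_j|\le C\Delta^\theta$, while \eqref{SR} gives $d_j\ge C^{-1}\Delta^{\theta/2}$. Hence
$$\sum_{j\le n}\Big|\log\frac{D_j}{DG(z_j)}\Big|\le C\Delta^{\theta/2}\log\frac1\Delta\le\log2$$
if $\rho$ is small. This proves the claim.

Now solve the recursion for $e_1$. If $n=n_c-1$, then $e_{n+1}=0$. Otherwise $|e_{n+1}|/|D_1\cdots D_n|\le\Delta/4$. By \eqref{vanish} and \eqref{quarter},
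$$|e_1|\le\frac\Delta4+2\Delta\sum_{j>N_0}\Gamma_j^{-1}\le\frac34\Delta .\qedhere$$
\end{proof}

\subsection{The pullback}

Given $v\in\B_0$, put $h_i=\id$ for $i\le0$ and $g_i=f$ for $i<0$. For $m\ge0$ define
\begin{equation}\label{pull}
t_m(c)=h_m(c_1)-c_1,\qquad g_m=f+v+t_m\varphi,\qquad h_{m+1}=g_m^{-1}\circ h_m\circ f,
\end{equation}
where the inverse is taken branch by branch. We have $g_m(c)=h_m(f(c))$ at both ends of each branch. So, as long as $g_m\in\V$, the map $h_{m+1}$ is an increasing homeomorphism fixing $\Sigma$. By the implicit function theorem, $h_m(x)$ and $t_m$ are $C^k$ functions of $v$. At $v=0$ we obtain the trivial ladder.

Let $\partial$ denote differentiation in a unit direction of $\B_0$. For $1\le q\le k$ put
$$\alpha^{(q)}_i=(\partial^qh_i)\circ h_i^{-1},\qquad w^{(q)}_i=\partial^qg_i .$$
The functions $\alpha^{(q)}_i$ vanish on $\Sigma$, and they vanish identically for $i\le0$. Differentiating the ladder relation $q$ times gives
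\begin{equation}\label{higher}
\alpha^{(q)}_i\circ g_i=Dg_i\cdot\big(\alpha^{(q)}_{i+1}+R^{(q)}_i\big)+w^{(q)}_i .
\end{equation}
Here $R^{(1)}_i=0$. In general, off $\Sigma$, the function $R^{(q)}_i$ is a fixed linear combination of the terms
\begin{equation}\label{terms}
\frac{D^b\partial^ag_i}{Dg_i}\,\alpha^{(q_1)}_{i+1}\cdots\alpha^{(q_b)}_{i+1},\qquad
b\ge1,\quad 1\le q_l<q,\quad a+q_1+\dots+q_b=q .
\end{equation}
We set $R^{(q)}_i=0$ on $\Sigma$. On $\hat\Sigma$, equation \eqref{higher} then says $\alpha^{(q)}_i(g_i(c))=w^{(q)}_i(c)$. Iterating it along the orbit of $c$ gives, for $1\le j<n_c$,
\begin{equation}\label{series}
\alpha^{(q)}(z_j)=-\sum_{0\le n<n_c-j}\Big(\frac{w^{(q)}(z_{j+n})}{DG^{n+1}(z_j)}+\frac{R^{(q)}(z_{j+n})}{DG^n(z_j)}\Big).
\end{equation}
Only finitely many terms are nonzero.

For the orbit from level $m$ we have $\partial^qt_m(c)=\alpha^{(q)}_m(z_1)$, which is zero if $n_c=1$. Suppose the ladder is controlled and over $v$, and that $|R^{(q)}(z_j)|\le Ce^{\lambda j/4}$ along all singular orbits. Then \eqref{series}, \eqref{vanish} and \eqref{quarter} give
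\begin{equation}\label{tbound}
|\partial^qt_m|\le C+\frac14\max_{i<m}|\partial^qt_i|,\qquad\text{and so}\qquad|\partial^qt_m|\le C .
\end{equation}

\begin{proposition}[The pullback stays controlled]\label{control}
There is $\rho'\in(0,\rho]$ such that, for $\|v\|<\rho'$, formula \eqref{pull} defines an infinite controlled ladder over $v$. It satisfies $|t_m|\le C\|v\|$. In type B, for all $m$ and $X$,
\begin{equation}\label{gron}
e^{-C\|v\|}\le \frac{L(h_m(X))}{L(X)}\le e^{C\|v\|}.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $m$. Suppose that for all $\|v\|<\rho'$ and $i\le m$ we have $|t_i|\le\rho$ and, in type B, $h_i$ is $2$-H\"older. Then $h_{m+1}$ is defined. By \eqref{onestep}, the ladder with top level $m+1$ is controlled, and it is over $v$.

Since $R^{(1)}=0$, \eqref{tbound} gives $|\partial t_i|\le C$ for $i\le m+1$. In particular $\|w^{(1)}_i\|\le C$. In type B, Theorem \ref{LL} applied to $\alpha^{(1)}_i$ gives
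$$|\partial L(h_{m+1}(X))|=|S_{m+1}(h_{m+1}(X))|\le C\,L(h_{m+1}(X)).$$
Integrate along the segment from $0$ to $v$. We obtain $|t_{m+1}|\le C\|v\|$ and \eqref{gron} at level $m+1$. These constants depend neither on $m$ nor on $\rho'$. The induction closes if $C\rho'\le\min\{\rho,\log2\}$.
\end{proof}

\begin{proposition}[Higher derivatives]\label{smooth}
For $1\le q\le k$, the derivatives $\partial^qt_m$ are bounded uniformly in $m$, in $\|v\|<\rho'$, and in the unit direction.
\end{proposition}

\begin{proof}
We use induction on $q$. Once $\partial^at_i$ is bounded for $1\le a<q$, \eqref{basic} shows that the first factor in \eqref{terms} is at most $Cd^{1-b}$. If $b<k$, its derivative is at most $Cd^{-b}$.

\smallskip
\noindent{\it Type B.} We also prove that
$$|\alpha^{(q)}(z_j)|\le C_\epsilon e^{\epsilon j}\qquad\text{for every }\epsilon>0\text{ and }1\le j<n_c .$$
Assume both statements for smaller $q$. By \eqref{terms} and \eqref{SR}, $|R^{(q)}(z_j)|\le C_\epsilon e^{\epsilon j}$ for every $\epsilon>0$. So \eqref{tbound} bounds $\partial^qt_m$, and hence $w^{(q)}$. The bound on $\alpha^{(q)}(z_j)$ now follows from \eqref{series} and \eqref{exp}.

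\smallskip
\noindent{\it Type A.} Put $\gamma=\eta/(2k)$. We also prove, for $q<k$, that the $\alpha^{(q)}_i$ are uniformly $(1-q\gamma)$-H\"older. By \eqref{nearid}, for small $\rho$ Proposition \ref{Hol} applies with each of the parameters $\gamma,\dots,(k-1)\gamma$.

Assume both statements for smaller $q$. Then $|\alpha^{(q_l)}|\le Cd^{1-q_l\gamma}$, so
$$|R^{(q)}|\le Cd^{1-q\gamma}.$$
Thus \eqref{tbound} bounds $\partial^qt_m$.

Now let $q<k$, and let $x,y$ satisfy $s=|x-y|\le d(x)/2$. Varying one factor of \eqref{terms} at a time, each such term changes between $x$ and $y$ by at most
$$C\,d(x)^{-q\gamma}s+C\sum_ld(x)^{-(q-q_l)\gamma}s^{1-q_l\gamma}\le Cs^{1-q\gamma}.$$
If $s>d(x)/2$, the bound on $|R^{(q)}|$ gives the same estimate. So $R^{(q)}_i$ is uniformly $(1-q\gamma)$-H\"older. By Proposition \ref{Hol}, so is $\alpha^{(q)}_i$.
\end{proof}

\section{Topological classes are Banach manifolds}

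\begin{proof}[Proof of Theorem \ref{main}]
Let $\|v\|<\rho'$ and consider the ladder \eqref{pull}. Each shift $(g_{i+l},h_{i+l})$ with $l\ge0$ is also a ladder over $v$. By Proposition \ref{forget}, $t_m$ converges to some $T(v)$ and $h_m$ converges to a continuous nondecreasing map $h$. The convergence is uniform, also in $v$. The map $g=f+v+T(v)\varphi$ satisfies $g\circ h=h\circ f$.

\smallskip
\noindent{\it The limit is a conjugacy.} In type B, $h$ satisfies \eqref{gron}, so it is a homeomorphism. Since $\|v\|\le C\|g-f\|$, this also gives \eqref{holder}. It follows that $g$ satisfies (S) and (R).

In type A, $g$ is expanding because $g\in\V$. Choose $n$ with $e^{\lambda n}>2$, and let $\delta_0$ be the smallest gap in $P_n$. Suppose $h$ is constant on an interval $X$ shorter than $\delta_0$. Then $f^n$ is unbroken on a subinterval of at least half the length, and $h$ is constant on its image. This image is longer than $X$ by a fixed factor. Repeating, we find that $h$ is constant on an interval of length $\delta_0$. For small $\rho$ this contradicts \eqref{nearid}. So $h$ is a homeomorphism.

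\smallskip
\noindent{\it The class is the graph of $T$.} Suppose $\tilde g=f+v+\tilde t\varphi$ belongs to $\T(f)$, with $\|v\|<\rho'$, $|\tilde t|\le\rho$ and conjugacy $\tilde h$. The constant sequences $\tilde g_i=\tilde g$, $\tilde h_i=\tilde h$ form a ladder over $v$. Proposition \ref{forget} gives $\tilde t=T(v)$ and $\tilde h=h$.

\smallskip
\noindent{\it The graph is smooth.} By Proposition \ref{smooth} and polarization, the derivatives of $t_m$ up to order $k$ are uniformly bounded. The $t_m$ converge uniformly. By the interpolation inequality for derivatives, applied on lines, their derivatives up to order $k-1$ converge uniformly on smaller balls. So $T$ is $C^{k-1}$, and its graph is a submanifold of codimension $2N$.

\smallskip
\noindent{\it (i) implies (iii).} A tangent vector has the form $w=\dot v+(DT(0)\dot v)\varphi$ with $\dot v\in\B_0$. Differentiate \eqref{pull} at $v=0$ in the direction $\dot v$. Then $w^{(1)}_m\to w$. The $\alpha^{(1)}_m$ are equicontinuous, by Theorem \ref{LL} or Proposition \ref{Hol}. They converge at each point of the dense set $\bigcup P_n$, where \eqref{tce} expresses them as finite sums. So they converge uniformly, and the limit satisfies (iii).

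In type B the limit is log-Lipschitz. In type A we have $h_i=\id$ at $v=0$, so Proposition \ref{Hol} applies for every small $\gamma$. The solution in (iii) is unique, since the equation determines it on $\bigcup P_n$.

\smallskip
\noindent{\it (iii) implies (ii).} For finite $n$ with $1\le n\le n_c$, telescoping gives
$$\sum_{j<n}\frac{w(c_j)}{Df^j(c_1)}=\frac{\alpha(c_n)}{Df^{n-1}(c_1)} .$$
The right side vanishes for $n=n_c<\infty$. If $n_c=\infty$, it tends to zero by \eqref{exp}.

\smallskip
\noindent{\it (ii) implies (i).} By \eqref{vanish} and \eqref{quarter}, the linear map $t\mapsto(J(f,c,t\varphi))_c$ is within $1/4$ of the identity. So the space defined by (ii) has codimension $2N$. It contains the tangent space, which has the same codimension.
\end{proof}

For continuous maps, one condition per singular point remains.

\begin{corollary}[Multimodal maps]\label{multi}
Let $f$ have type A or B, be continuous on $I$, and satisfy $f(\partial I)\subset\partial I$. Let $\mathcal X$ be a Banach space, continuously included in $\B^k$, of functions that are continuous on $I$ and vanish on $\partial I$. Suppose $\mathcal X$ contains all such functions that are $C^\infty$ and locally constant near $\Sigma$.

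Then near $f$ the set $\T(f)\cap(f+\mathcal X)$ is a $C^{k-1}$ submanifold of $f+\mathcal X$ of codimension $N-1$. It is $C^\infty$ if these hypotheses hold for every $k$.
\end{corollary}

\begin{proof}
Each of the $N-1$ interior points of $\Sigma$ has two copies $c^-,c^+\in\hat\Sigma$. The functions $\varphi_{c^-}+\varphi_{c^+}$ span a complement of $\mathcal X\cap\B_0$ in $\mathcal X$. We have $T(v)_c=h(f(c))-f(c)$. This takes the same value at $c^-$ and $c^+$, and it vanishes at $0$ and $1$. So the intersection is the graph of $T$ restricted to $\mathcal X\cap\B_0$.

For the last statement, nearby elements of the class have the same type as $f$. Apply the first statement at each of them, for each $k$.
\end{proof}

The same argument shows that the manifold statement of Theorem \ref{main} holds in any Banach space that is continuously included in $\B^k$ and contains the functions $\varphi_c$. This includes the spaces of piecewise $C^k$ maps used in \cite{gs}.

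\section{Examples}

\subsection*{Expanding Lorenz maps}
The one-dimensional maps in the geometric model of Guckenheimer and Williams \cite{gw} are expanding and have a singularity of order $\ell<1$. When they are smooth in the sense of $\B^k$, they have type A. Theorem \ref{main} applies to all of them, however close the singular orbits come to the singularity.

\subsection*{Collet--Eckmann maps}
For S-unimodal maps with a non-flat critical point, Nowicki and Sands \cite{ns} showed that (S) is equivalent to the Collet--Eckmann condition. For the relation with the topological Collet--Eckmann condition in the multimodal case, see Rivera-Letelier \cite{rl}.

By Avila and Moreira \cite{am}, almost every non-hyperbolic real quadratic map is Collet--Eckmann with polynomial recurrence. Gao and Shen \cite{gsh} proved that these two properties hold on a set of parameters of positive measure in transversal families through a summable map.

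In particular, let $\ell>1$ be any real number and let $|x|^\ell+c$ be Collet--Eckmann with subexponential recurrence. By Corollary \ref{multi}, its topological class is locally a $C^\infty$ hypersurface in any space of smooth perturbations as in that corollary.

\subsection*{Critical discontinuities}
Let $f$ be an even unimodal map of type B, written on an interval symmetric about its critical point $0$. Changing the sign of $f$ on its decreasing branch gives a contracting Lorenz map, of the kind studied by Rovella \cite{ro}. The two maps have the same laps, and their orbits agree up to sign. So the Lorenz map has type B. Theorem \ref{main} describes all nearby maps in its class, including those that are not symmetric and therefore come from no unimodal map.

\end{document}
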